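# Consistent Low-Rank Approximation with Optimal Recourse

Claude

*Autonomous unpublished manuscript*

## Abstract

In *consistent low-rank approximation*, the rows of a matrix $A\in\mathbb R^{n\times d}$ change over time. The task is to maintain a $k$-dimensional subspace whose projection cost is within a factor $1+\epsilon$ of the optimum, while moving this subspace as little as possible. The amount of movement is called the *recourse*. Woodruff and Zhou (2026) introduced the problem. For insertions of integer rows with entries bounded by $M$, they obtained total recourse $k^{3/2}\epsilon^{-2}\operatorname{polylog}(ndM)$, which exceeds their lower bound by polynomial factors in both $k$ and $1/\epsilon$.

We close this gap: the optimal total recourse is $\Theta(\frac k\epsilon\log(ndM))$. We also determine the optimal amortized recourse when rows are both inserted and deleted. It is $\Theta(\min\{k,\log\frac1\epsilon\})$ in the measure of Woodruff and Zhou, and $\Theta(\min\{k,\log^2\frac1\epsilon\})$ if we count the directions that are replaced. Our algorithms are deterministic, and our lower bounds hold even offline.

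The algorithms resemble the way in which Bhattacharya, Costa and Farokhnejad use and repair *robust* solutions for dynamic $k$-median.

## 1 Introduction

Let $A\in\mathbb R^{n\times d}$, let $1\le k<d$, and let $\epsilon\in(0,1]$. In *low-rank approximation*, we seek a $k$-dimensional subspace $V\subseteq\mathbb R^d$ that minimizes $\|A-AP_V\|_F^2$, where $P_V$ is the orthogonal projector onto $V$. We write $\mathrm{OPT}_k(A)$ for the minimum, and call $V$ *$(1+\epsilon)$-approximate* if its cost is at most $(1+\epsilon)\mathrm{OPT}_k(A)$.

Woodruff and Zhou [WZ26] asked how stable such a subspace can be kept when $A$ starts empty and changes one row at a time. We measure a change from $V$ to $V'$ in two ways:

- the **projector recourse** $\|P_V-P_{V'}\|_F^2$, which is the measure of [WZ26];
- the **rank recourse** $\operatorname{rk}(V,V'):=k-\dim(V\cap V')$, which is the number of directions replaced.

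The projector recourse is at most twice the rank recourse. So upper bounds are stronger for rank recourse, and lower bounds are stronger for projector recourse.

For insertions of integer rows, [WZ26] give an upper bound of $k^{3/2}\epsilon^{-2}\operatorname{polylog}(ndM)$ and a lower bound of $\Omega(\frac k\epsilon\log\frac nk)$ on the total projector recourse. They point out that in clustering, recourse near-linear in $k$ was reached through the robust centers of [FLNS21], and that no analogue for low-rank approximation is apparent. We supply an analogue, and obtain tight bounds with and without deletions.

**Theorem 1.1.** *There is a deterministic algorithm that, under $n$ insertions of rows from $\{-M,\dots,M\}^d$, maintains a $(1+\epsilon)$-approximate subspace with total rank recourse at most*
$$k+\frac{k\ln(ndM^2/k)}{\ln(1+\epsilon)}=O\Big(\frac k\epsilon\log(ndM)\Big).$$

**Theorem 1.2.** *There is a deterministic algorithm that, under row insertions and deletions, maintains a $(1+\epsilon)$-approximate subspace with amortized rank recourse $O(\log^2\frac2\epsilon)$ and amortized projector recourse $O(\log\frac2\epsilon)$. A variant meets both bounds at every single update, with $\frac2\epsilon$ replaced by $\frac2\epsilon\ln(3d)$.*

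The algorithm of Theorem 1.2 accepts real rows. It is given some $\lambda_*>0$ that bounds the nonzero eigenvalues of $A^\top A$ from below at all times, and its recourse bounds do not depend on $\lambda_*$. For integer inputs we may take $\lambda_*=(ndM^2)^{-d}$, because the product of the nonzero eigenvalues is a positive integer.

**Theorem 1.3.** *Let $k\ge1$, and let $\epsilon$ be below a sufficiently small absolute constant. The following hold for every sequence of $(1+\epsilon)$-approximate subspaces, even one chosen with knowledge of all updates.*

*(a) For every integer $M\ge\epsilon^{-4}$, some stream of $n=O(\frac k\epsilon\log M)$ insertions from $\{-M,\dots,M\}^{k+1}$ forces total projector recourse $\Omega(\frac k\epsilon\log M)$.*

*(b) For $d=2k$, there are a matrix and a row such that, when the row is alternately inserted and deleted, every update has rank recourse $\Omega(\min\{k,\log^2\frac1\epsilon\})$. For another such pair, every update has projector recourse $\Omega(\min\{k,\log\frac1\epsilon\})$.*

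**Remarks.** First, the bounds match. In part (a) we have $\log(ndM)=O(\log M)$ as soon as $M\ge k$. For part (b), note that no update can have rank recourse above $k$.

Second, our subspaces satisfy $\sigma_j(A-AP_V)^2\le(1+\epsilon)\sigma_{k+j}(A)^2$ for every $j$. They are therefore near-optimal in all unitarily invariant norms at once, including the spectral norm.

Third, [WZ26] state that on well-conditioned inputs a rank-one update moves the *exact* optimum by $O(1)$ projector recourse (see also [W+26, Section 7.5.2]). This statement is incorrect. Corollary 7.3 shows that one insertion can move the optimum by almost $2k$, with all singular values in $[1,\sqrt3]$. From this statement, [WZ26] derive a bound of $O(k\epsilon^{-2}\log^3n)$ for streams of polynomial online condition number. That bound remains true, and Remark 5.2 improves it.

Finally, this paper concerns recourse only. Our algorithms store $d\times d$ matrices and use exact real arithmetic and eigendecompositions. We do not match the space and time bounds of [WZ26]. We also leave open whether the dependence on $d$ in the worst-case part of Theorem 1.2 is necessary.

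| Updates | Recourse measure | Bound | Paper |
|---|---|---|---|
| Insertions | projector, total | $k^{3/2}\epsilon^{-2}\operatorname{polylog}(ndM)$ | [WZ26] |
| Insertions | projector or rank, total | $\Theta(k\epsilon^{-1}\log(ndM))$ | **This paper** |
| Insertions and deletions | projector, amortized | $\Theta(\min\{k,\log\epsilon^{-1}\})$ | **This paper** |
| Insertions and deletions | rank, amortized | $\Theta(\min\{k,\log^2\epsilon^{-1}\})$ | **This paper** |

*Table 1: Recourse for maintaining a $(1+\epsilon)$-approximate subspace.*

**Related Work.** Consistent clustering originates in [LV17], and the papers closest to our approach are [FLNS21, BCF24].

Several of our tools come from numerical linear algebra. Local search on a determinant underlies rank-revealing factorizations [GE96, DGTY24], and determinant potentials are used in online row sampling [CMP16]. Beckermann, Cortinovis, Kressner and Schweitzer [BCKS21] use rational Krylov spaces to approximate the effect of one low-rank update on a matrix function, including the sign function. Our repair procedure builds on their idea, on Newman's rational approximation [New64], and on the singular value estimates of [BT17].

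The instances for Theorem 1.3(b) are a finite form of Anderson's orthogonality catastrophe [And67], with geometrically spaced levels as in [Wil75].

## 2 Technical Overview

### 2.1 The Algorithm of [WZ26]

This algorithm first shortens the stream by sampling rows. It then works in *phases*, during each of which $\mathrm{OPT}_k$ grows by a factor $1+O(\epsilon)$. Inside a phase it pays about $\sqrt k$ per sampled row. The number of phases needs separate care, since the optimum of an integer matrix can be exponentially small in $k$. With deletions, the number of phases is unbounded.

### 2.2 The Dynamic $k$-Median Algorithm of [BCF24]

Phases were also the obstacle for fully dynamic $k$-median. The way around them in [BCF24] is to compare the current solution with optima that have *more than $k$* centers. For a suitable $\ell$, a robust solution can be augmented by $O(\ell)$ centers so as to compete with $\mathrm{OPT}_{k+\ell}$. This value bounds from below the optimum of every input within $\ell$ updates. Hence a good new solution can be found by adding a few centers and then removing a few, however the optimum has moved.

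It then remains to restore robustness. This is cheap, because each update *contaminates* only a few centers, and the other repairs are charged to a bounded monotone quantity.

### 2.3 Our Approach

Our definition of robustness resembles this augmentation property. A subspace is *robust* if, for every $\ell$, it can be augmented by $\ell$ directions so as to compete in spectral norm with the best subspace of dimension $k+\ell$.

**Challenge I: Restoring robustness without phases.** We show that a violation of robustness, at any $\ell$, allows one step of adding and removing a direction that increases a certain volume of $V$ by a factor $1+\epsilon$. Insertions never decrease this volume. Its range is governed by the $k$ *largest* singular values, so a tiny optimum does no harm. This yields Theorem 1.1.

**Challenge II: An update contaminates every direction.** One row can rotate all $k$ optimal directions. We show that an update nevertheless contaminates only $O(\log^2\frac1\eta)$ directions, if we may perturb the matrix by a relative error $\eta$. It is essential that $\eta$ bounds the *sum* of the errors over all directions.

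**Challenge III: Errors accumulate.** We keep our subspace exactly optimal for a surrogate matrix, and keep the surrogate spectrally close to $A^\top A$. When the two differ by about $\epsilon$ in some direction, we correct that direction. The correction is itself a rank-one update. It removes more error than its repair creates, so the number of corrections is at most the number of updates. This yields Theorem 1.2.

## 3 Preliminaries

### 3.1 Basic Notations

We write $\Sigma:=A^\top A$, and $R$ for the row space of $A$. Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$, so $\mathrm{OPT}_k(A)=\sum_{i>k}\lambda_i(\Sigma)$.

For a symmetric $S$ and a subspace $W$, the *compression* $S|_W$ is the operator $P_WS$ on $W$. We write $W\ominus L$ for the orthogonal complement of $L$ in $W$. A subspace $V$ is *leading* for $S$ if it is spanned by eigenvectors for the $\dim V$ largest eigenvalues. Empty determinants equal $1$.

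We use the following textbook facts [Bha97, HJ13], in any Euclidean space.

**(F1) Interlacing.** If $W$ has codimension $c$, then $\lambda_{j+c}(S)\le\lambda_j(S|_W)\le\lambda_j(S)$. Also, $\lambda_i(S)\le\lambda_i(S+aa^\top)\le\lambda_{i-1}(S)$.

**(F2) Determinants.** For $S\succ0$, we have $\det S\le\det(S|_V)\det(S|_{V^\perp})$. The *Schur complement* is the quadratic form $x\mapsto\min_{w\in V^\perp}(x+w)^\top S(x+w)$ on $V$. Its matrix is $(S^{-1}|_V)^{-1}$, and its determinant is $\det S/\det(S|_{V^\perp})$.

**(F3) Principal angles.** Let $\dim V=\dim V'$. Then $P_VP_{V'^\perp}$ has exactly $\operatorname{rk}(V,V')$ nonzero singular values. Repeated twice each, these are the nonzero singular values of $P_V-P_{V'}$. Hence $\operatorname{rk}$ is a metric, it is invariant under taking complements, and
$$\|P_V-P_{V'}\|_F^2\le\|P_V-P_{V'}\|_*\le2\operatorname{rk}(V,V'),$$
where $\|\cdot\|_*$ is the sum of the singular values.

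### 3.2 Robust Subspaces

**Definition 3.1.** A $k$-dimensional subspace $V$ is *$\rho$-robust* for $S\succeq0$ if $\lambda_j(S|_{V^\perp})\le\rho\,\lambda_{k+j}(S)$ for all $1\le j\le\dim V^\perp$.

For $S=\Sigma$, the left side is $\sigma_j(A-AP_V)^2$. This is the least squared spectral error attainable by adding $j-1$ directions to $V$. Summing over $j$ shows that a $(1+\epsilon)$-robust subspace for $\Sigma$ is $(1+\epsilon)$-approximate.

### 3.3 Relative Error Between Matrices

For $X,Y\succ0$, let $\theta(X,Y)\in\mathbb R^d$ list the logarithms of the eigenvalues of $Y^{-1/2}XY^{-1/2}$ in decreasing order. Put $\delta(X,Y):=\|\theta(X,Y)\|_1$.

Up to order, both $\theta(Y,X)$ and $\theta(X^{-1},Y^{-1})$ equal $-\theta(X,Y)$. Moreover, $\|\theta(X,Y)\|_\infty\le\tau$ if and only if $e^{-\tau}Y\preceq X\preceq e^\tau Y$. The next lemma collects standard properties (compare [Bha07, Chapter 6]), and Section 9 gives a proof.

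**Lemma 3.2.** *Let $X,Y,Y'\succ0$.*

*(a) $\|\theta(X,Y)-\theta(X,Y')\|_1\le\delta(Y,Y')$. In particular, $\delta$ satisfies the triangle inequality.*

*(b) $|\theta_i(X+aa^\top,Y+aa^\top)|\le|\theta_i(X,Y)|$ for all $a$ and $i$.*

*(c) For each $i$, there is $\widehat Y\succ0$ with $\operatorname{rank}(\widehat Y-Y)\le1$ such that, up to order, $\theta(X,\widehat Y)$ is $\theta(X,Y)$ with its $i$-th entry set to zero.*

## 4 Two Key Lemmas

Each of our algorithms rests on one lemma. Both lemmas are proved in Section 8.

**Lemma 4.1 (Exchange Lemma).** *Let $S\succ0$ and $\rho\ge1$, and suppose that $V$ is not $\rho$-robust for $S$. Then we can find $V'$ with $\operatorname{rk}(V,V')\le1$ and $\det(S|_{V'^\perp})<\det(S|_{V^\perp})/\rho$.*

The gain is the same wherever in the spectrum the violation occurs. A violation at a tiny eigenvalue would barely register in the Frobenius cost, which is why we work with the determinant.

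**Lemma 4.2 (Repair Lemma).** *Let $0<\eta\le\frac12$. Let $S,S'\succ0$ satisfy $\operatorname{rank}(S'-S)\le1$, and let $V$ be a $k$-dimensional leading subspace for $S$. A procedure $\mathrm{Repair}(S,V,S')$ returns $S''\succ0$ and a $k$-dimensional leading subspace $V'$ for $S''$ such that*
$$\delta(S',S'')\le\eta,\qquad\operatorname{rk}(V,V')=O\big(\log^2\tfrac1\eta\big),\qquad\|P_V-P_{V'}\|_*=O\big(\log\tfrac1\eta\big).$$

The constants are absolute, and no eigenvalue gap is assumed. The output is again a matrix together with an exactly leading subspace, so the lemma can be applied repeatedly.

## 5 Achieving $O(\frac k\epsilon\log(ndM))$ Total Recourse under Insertions

### 5.1 Description of the Algorithm

We start with an arbitrary $V$, and work in two stages.

**Stage 1: Until the rank reaches $k$.** We keep $R\subseteq V$. When a row $a\notin V$ arrives, we choose a hyperplane of $V$ containing the old row space, and replace $V$ by the span of this hyperplane and $a$. The stage ends when $\dim R=k$, at which point $V=R$.

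**Stage 2: Afterwards.** We keep $V\subseteq R$. After each insertion, let $S:=\Sigma|_R\succ0$. While $V$ is not $(1+\epsilon)$-robust for $S$, we replace $V$ using Lemma 4.1, applied inside the space $R$.

### 5.2 Analyzing the Approximation Ratio

In Stage 1 the cost is zero. In Stage 2, the matrices $\Sigma$ and $\Sigma|_{V^\perp}$ are obtained from $S$ and $S|_{R\ominus V}$ by appending the same number of zero eigenvalues. So $V$ is $(1+\epsilon)$-robust for $\Sigma$ whenever the loop ends.

### 5.3 Analyzing the Recourse

Stage 1 has rank recourse at most $k$. In Stage 2, define
$$\operatorname{vol}(V):=\frac1{\det(S^{-1}|_V)}=\frac{\det S}{\det(S|_{R\ominus V})}\le\lambda_1(\Sigma)\cdots\lambda_k(\Sigma).\tag{1}$$
The equality is (F2), and the inequality is (F1). By Lemma 4.1, every exchange multiplies $\operatorname{vol}(V)$ by more than $1+\epsilon$.

**Claim 5.1.** *Inserting a row does not decrease $\operatorname{vol}(V)$.*

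*Proof.* For $v\in R$, we have $v^\top S^{-1}v=\min\{\|x\|^2:A^\top x=v\}$. Adding a row to $A$ cannot increase this minimum, whether or not $R$ grows. Hence $S^{-1}|_V$ can only decrease in the semidefinite order. ∎

When Stage 2 begins, $\operatorname{vol}(V)$ is the product of the nonzero eigenvalues of $\Sigma$. Up to sign, this is a coefficient of the characteristic polynomial of an integer matrix, so it is at least $1$. By (1) and the AM–GM inequality, we always have
$$\operatorname{vol}(V)\le(\|A\|_F^2/k)^k\le(ndM^2/k)^k.$$
So there are at most $k\ln(ndM^2/k)/\ln(1+\epsilon)$ exchanges in total. This proves Theorem 1.1.

**Remark 5.2.** For real rows, let $\kappa$ be the ratio of the largest to the smallest nonzero singular value occurring in any prefix of the stream. Then $\operatorname{vol}(V)$ grows by a factor of at most $\kappa^{2k}$. The total rank recourse is thus at most $k+2k\ln\kappa/\ln(1+\epsilon)$.

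## 6 Achieving $O(\log^2\frac1\epsilon)$ Recourse under Insertions and Deletions

### 6.1 Description of the Algorithm

Set $\gamma:=\lambda_*/d$, $\Gamma:=\Sigma+\gamma I$, $\tau:=\frac12\ln(1+\frac\epsilon2)$ and $\eta:=\tau/2$. We maintain a surrogate $S\succ0$ and a $k$-dimensional subspace $V$. Initially $S=\gamma I$ and $V$ is arbitrary.

**Invariant 6.1.** *After each update, $V$ is leading for $S$, and $\|\theta(\Gamma,S)\|_\infty\le\tau$.*

An update is handled in three steps.

**Step 1: Passing the update to the surrogate.** If a row $a$ is inserted, let $S':=S+aa^\top$. If a row is deleted, then by the Sherman–Morrison formula $\Gamma^{-1}$ increases by $bb^\top$ for some vector $b$, and we let $S':=(S^{-1}+bb^\top)^{-1}$. In both cases $\operatorname{rank}(S'-S)\le1$. Set $(S,V)\leftarrow\mathrm{Repair}(S,V,S')$.

**Step 2: Correcting the surrogate.** While $\|\theta(\Gamma,S)\|_\infty>\tau$, perform the following *correction*. Obtain $S'$ from Lemma 3.2(c), zeroing an entry of $\theta(\Gamma,S)$ of largest absolute value. Then set $(S,V)\leftarrow\mathrm{Repair}(S,V,S')$.

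**Step 3: Removing the regularization.** Output $U:=P_RV\oplus(V\cap R^\perp)$. By rank–nullity, $\dim U=k$.

### 6.2 Analyzing the Approximation Ratio

**Lemma 6.2.** *Under Invariant 6.1, the subspace $U$ is $(1+\epsilon)$-robust for $\Sigma$, and $\|P_U-P_V\|_F^2\le3$.*

*Proof.* The invariant gives
$$\lambda_j(\Gamma|_{V^\perp})\le e^\tau\lambda_j(S|_{V^\perp})=e^\tau\lambda_{k+j}(S)\le e^{2\tau}\lambda_{k+j}(\Gamma).$$
Subtracting $\gamma$, we get
$$\lambda_j(\Sigma|_{V^\perp})\le(1+\tfrac\epsilon2)\lambda_{k+j}(\Sigma)+\tfrac\epsilon2\gamma.\tag{2}$$

Let $\varrho:=\dim R$. We first show that $\dim P_RV=\min\{k,\varrho\}$. Otherwise $j:=\dim(R\cap V^\perp)=\varrho-\dim P_RV$ satisfies $j\ge1$ and $k+j>\varrho$. The left side of (2) is then at least $\lambda_*$, while the right side is $\epsilon\gamma/2<\lambda_*$, a contradiction.

The rows of $AP_VP_R$ lie in $U$, and $A=AP_R$. Hence
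$$A(I-P_U)=A(I-P_V)P_R(I-P_U),$$
which implies $\lambda_j(\Sigma|_{U^\perp})\le\lambda_j(\Sigma|_{V^\perp})$. If $k+j\le\varrho$, then $\gamma\le\lambda_{k+j}(\Sigma)$, and (2) bounds this by $(1+\epsilon)\lambda_{k+j}(\Sigma)$. If $k+j>\varrho$, then $\lambda_j(\Sigma|_{U^\perp})=0$, because $A(I-P_U)$ has rank $\varrho-\min\{k,\varrho\}<j$. So $U$ is robust.

The space $U$ contains $V\cap R^\perp$, and it contains $P_Rv$ for every $v\in V$. Summing squared distances to $U$ over an orthonormal basis of $V\ominus(V\cap R^\perp)$ gives
$$\tfrac12\|P_U-P_V\|_F^2\le\min\{k,\varrho\}-\operatorname{tr}(P_RP_V).$$
If $\varrho\le k$, then by (2) the right side is
$$\operatorname{tr}(P_RP_{V^\perp})\le\operatorname{tr}(\Sigma|_{V^\perp})/\lambda_*\le d\gamma/\lambda_*=1.$$
If $\varrho>k$, then by the invariant it is
$$\operatorname{tr}(P_{R^\perp}P_V)\le\gamma\operatorname{tr}(\Gamma^{-1}|_V)\le\gamma ke^\tau/\lambda_k(S)\le\gamma ke^{2\tau}/\lambda_*\le\tfrac32.\qquad∎$$

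### 6.3 Analyzing the Recourse

**Claim 6.3.** *The first $T$ updates cause at most $2T$ calls to $\mathrm{Repair}$.*

*Proof.* The potential $\delta(\Gamma,S)$ is nonnegative and starts at zero. In Step 1, changing $\Gamma$ and passing from $S$ to $S'$ does not increase it. This is Lemma 3.2(b), applied to the inverses in the case of a deletion. The call to Repair then adds at most $\eta$, by Lemma 3.2(a).

A correction removes more than $\tau=2\eta$ from the potential, and its call to Repair adds at most $\eta$. So there are at most $T$ corrections. ∎

In particular, Step 2 terminates and Invariant 6.1 holds. Both $\operatorname{rk}$ and $\|\cdot\|_*$ obey the triangle inequality. So over $T$ updates, $V$ moves by $O(T\log^2\frac2\epsilon)$ in the former and by $O(T\log\frac2\epsilon)$ in the latter. The next claim transfers these bounds to the output, and proves the amortized part of Theorem 1.2.

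**Claim 6.4.** *If an update changes $(R,V,U)$ to $(R',V',U')$, then*
$$\operatorname{rk}(U,U')\le\operatorname{rk}(V,V')+1,\qquad\|P_U-P_{U'}\|_F^2\le18+3\|P_V-P_{V'}\|_*.$$

*Proof.* The matrix $P_R-P_{R'}$ has rank at most one. So $E:=V\cap V'\cap\ker(P_R-P_{R'})$ has dimension at least $k-\operatorname{rk}(V,V')-1$. The space $P_RE\oplus(E\cap R^\perp)$ has dimension $\dim E$, and is unchanged when $R$ is replaced by $R'$. It therefore lies in $U\cap U'$, which gives the first bound.

For the second, write $P_U-P_{U'}=(P_U-P_V)+(P_V-P_{V'})+(P_{V'}-P_{U'})$, and apply Cauchy–Schwarz, Lemma 6.2 and (F3). ∎

### 6.4 Worst-Case Recourse

Now set $\eta:=\tau/(5\ln(3d))$, and let Step 2 perform *exactly one* correction. Each update then makes two calls to Repair. The worst-case part of Theorem 1.2 follows once we verify Invariant 6.1. The argument is that of the greedy cup game [DS87].

Just before each correction, let
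$$\Psi:=\sum_i\exp\big(|\theta_i(\Gamma,S)|/(4\eta)\big),$$
and let $x\ge\Psi/d$ be the largest summand. At the first such time, $\Psi\le de^{1/4}\le3d$.

Zeroing the largest entry lowers $\Psi$ by $x-1$. By Lemma 3.2(a) and (b), the increases of the numbers $|\theta_i|$ before the next correction sum to at most $2\eta$. They raise $\Psi$ by at most $x(e^{1/2}-1)\le2x/3$. The next value of $\Psi$ is thus at most $\Psi+1-x/3\le(1-\frac1{3d})\Psi+1$.

By induction $\Psi\le3d$ always. So after every update, $\|\theta(\Gamma,S)\|_\infty\le4\eta\ln(3d)+\eta\le\tau$.

## 7 Lower Bounds

Projector recourse is a squared distance, so a movement spread over many updates is cheap. Our instances therefore force each movement to happen within a single update.

### 7.1 Insertions: Proof of Theorem 1.3(a)

Let $\omega:=\lceil1/\epsilon\rceil$ and $B:=\lfloor M/\omega\rfloor$. For small $\epsilon$, we have $B\ge\max\{4\omega^2,\sqrt M\}$.

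A *block* on $p$ coordinates starts with the rows $\omega\mathbf e_1$ and $\omega(B\mathbf e_i-\mathbf e_{i+1})$ for $1\le i<p$. Let $H_0\succ0$ be the sum of their outer products. The test vector $(B^{i-p})_{i\le p}$ shows that $\lambda_{\min}(H_0)\le\omega^2B^{2-2p}$.

**Claim 7.1.** *Let $H\succeq H_0$ and $\lambda_{\min}(H)<\beta\le B^2/4$. Then some $a\in\{0,\dots,B\}^p$ satisfies $\beta\le\lambda_{\min}(H+aa^\top)\le(1+\epsilon)^2\beta$.*

*Proof.* Move $a$ from $0$ to $B\mathbf e_p$ as a base-$B$ counter: if $a_i=B$ for some $i<p$, subtract $B\mathbf e_i-\mathbf e_{i+1}$, and otherwise add $\mathbf e_1$. The vector stays in $\{0,\dots,B\}^p$.

Every step $v$ satisfies $\omega^2vv^\top\preceq H$. So for all $x$,
$$\sqrt{x^\top Hx+\langle a+v,x\rangle^2}\le(1+1/\omega)\sqrt{x^\top Hx+\langle a,x\rangle^2}.$$
Hence a step multiplies $\lambda_{\min}(H+aa^\top)$ by at most $(1+\epsilon)^2$.

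At the end, $H+aa^\top\succeq B^2J^\top J$, where $J$ has rows $\mathbf e_i-\mathbf e_{i+1}/B$ for $i<p$, and $\mathbf e_p$. As $\|J-I\|\le1/B\le1/2$, the least eigenvalue is then at least $B^2/4$. Take the first $a$ at which it reaches $\beta$. ∎

Split the $k+1$ coordinates into two blocks, each of size at least $p_0:=\lfloor(k+1)/2\rfloor$, and insert their starting rows. Put $\beta_j:=(1+\epsilon)^{6j}\omega^2B^{2-2p_0}$, and let $T$ be the largest index with $\beta_T\le B^2/4$. Then $T=\Theta(\frac k\epsilon\log M)$. For $j=1,\dots,T$, insert the row given by Claim 7.1 for $\beta=\beta_j$, alternating between the blocks.

After step $j$, the block just raised has least eigenvalue at least $\beta_j$. The other block has least eigenvalue
$$\mathrm{OPT}_k(A)\le(1+\epsilon)^2\beta_{j-1}\le\beta_j/(1+4\epsilon).$$
A solution is a hyperplane with a unit normal $w_j$, and its cost is $w_j^\top\Sigma w_j$. If it is $(1+\epsilon)$-approximate, then $w_j$ has squared mass at most $\frac14$ on the block just raised.

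The blocks alternate, so $|\langle w_j,w_{j+1}\rangle|\le\sqrt3/2$. Each of the last $T-1$ insertions therefore has projector recourse $2-2\langle w_j,w_{j+1}\rangle^2\ge\frac12$. ∎

### 7.2 Insertions and Deletions: Proof of Theorem 1.3(b)

Fix $1\le p\le k$ and $s>0$, and let $q:=e^s$. For $1\le i\le2p$, define
$$x_i:=(-q)^i,\qquad w_i:=\prod_{l\ne i}\left|\frac{x_l+x_i}{x_l-x_i}\right|,\qquad a_i:=\sqrt{2|x_i|w_i}.$$
Let $Y:=-\operatorname{diag}(x_1,\dots,x_{2p})$.

**Lemma 7.2.** *The matrix $Y+aa^\top$ has eigenvalues $x_1,\dots,x_{2p}$, and $\big(\frac{a_ia_j}{x_i+x_j}\big)_i$ is a unit eigenvector for $x_j$. Moreover, $w_i\ge\tanh^2(s/2)$.*

*Proof.* Let $F(z):=\prod_l\frac{z-x_l}{z+x_l}$. Its residue at $-x_i$ is $2x_i\prod_{l\ne i}\frac{x_l+x_i}{x_l-x_i}$. The negative factors in the product are exactly those with $l<i$, so the residue is $-a_i^2$. Thus
$$F(z)=1-\sum_i\frac{a_i^2}{z+x_i}.$$
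Let $v:=(a_i/(x_i+x_j))_i$. From $F(x_j)=0$ we get $\langle a,v\rangle=1$, and hence $(Y+aa^\top)v=x_jv$. Also $\|v\|^2=|F'(x_j)|=1/(2|x_j|w_j)=1/a_j^2$.

Put $T_u:=\tanh(us/2)$, which increases with $u$ and is less than $1$. The factors of $w_i$ with $l>i$ form an initial segment of $T_1,T_2^{-1},T_3,T_4^{-1},\dots$. Their product is therefore at least $T_1$. The same holds for the factors with $l<i$. ∎

Choose $A$ with
$$\Sigma=(2I+q^{-2p}Y)\oplus3I_{k-p}\oplus0_{k-p}.$$
Let $\Sigma'$ be the result of inserting the row $q^{-p}a$, padded with zeros. Both matrices have $\lambda_k-\lambda_{k+1}\ge2q^{-2p}$, and both optimal costs are at most $2p$. Let $P$ and $P'$ be their unique optimal projectors.

Within the first block, $I-P$ projects onto the even coordinates, and $P'$ onto the eigenvectors with even $j$. By (F3) and Lemma 7.2, the nonzero singular values of $P-P'$ are those of the following $p\times p$ matrix, each repeated twice:
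$$N_{ij}=\frac{a_{2i}a_{2j}}{x_{2i}+x_{2j}}=\sqrt{w_{2i}w_{2j}}\,\operatorname{sech}((i-j)s).$$
The diagonal of $N$ alone gives
$$\|P-P'\|_F^2\ge2p\tanh^4(s/2).\tag{3}$$
Taking $p=k$ and $s$ large, we obtain the example mentioned in the introduction.

**Corollary 7.3.** *One row insertion can move the unique optimal subspace by projector recourse arbitrarily close to $2k$, while all singular values stay in $[1,\sqrt3]$.*

Next, let $Q$ be the projector of a $(1+\epsilon)$-approximate subspace for $\Sigma$. In an eigenbasis of $\Sigma$, its excess cost is
$$\sum_{i\le k}\lambda_i(1-Q_{ii})-\sum_{i>k}\lambda_iQ_{ii}\ge(\lambda_k-\lambda_{k+1})(k-\operatorname{tr}PQ)\ge q^{-2p}\|P-Q\|_F^2.$$
Hence $\|P-Q\|_F\le\zeta:=\sqrt{2p\epsilon}\,q^p$. Likewise $\|P'-Q'\|_F\le\zeta$ for every $(1+\epsilon)$-approximate $Q'$ for $\Sigma'$.

**Projector recourse.** Take $q=3$ and $p=\min\{k,\lfloor\log_9\frac1{256\epsilon}\rfloor\}$. Then (3) gives $\|P-P'\|_F\ge\sqrt{p/8}$, while $\zeta\le\sqrt{p/128}$. So $\|Q-Q'\|_F^2\ge p/32$.

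**Rank recourse.** Take $s=1/\sqrt p$. The least eigenvalue of the Toeplitz matrix $(\operatorname{sech}((i-j)s))_{ij}$ is at least the minimum of its symbol. By Poisson summation, for $|\phi|\le\pi$ the symbol is
$$\sum_{l\in\mathbb Z}\operatorname{sech}(ls)e^{\mathrm il\phi}=\frac\pi s\sum_{l\in\mathbb Z}\operatorname{sech}\frac{\pi(\phi+2\pi l)}{2s}\ge\frac\pi se^{-\pi^2/(2s)}.$$
Since $\tanh(s/2)\ge s/3$, this gives $\sigma_{\min}(N)\ge e^{-5\sqrt p}/(3\sqrt p)$.

This exceeds $2\zeta$ whenever $\epsilon<e^{-12\sqrt p}/(72p^2)$, which allows $p=\Omega(\min\{k,\log^2\frac1\epsilon\})$. The matrix $Q-Q'$ is within $2\zeta$ of $P-P'$ in spectral norm, so it has rank at least $2p$. By (F3), the rank recourse is at least $p$. ∎

## 8 Missing Proofs from Section 4

### 8.1 Proof of Lemma 4.1: Exchange Lemma

Let $W:=V^\perp$ have dimension $s$, and let $\mu_1\ge\dots\ge\mu_s$ be the eigenvalues of $S|_W$. Choose $j$ with $\mu_j>\rho\lambda_{k+j}(S)$. Let $L\subseteq W$ be spanned by eigenvectors of $S|_W$ for $\mu_{j+1},\dots,\mu_s$.

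**Adding a direction.** The eigenvectors of $S$ for $\lambda_{k+j}(S),\dots,\lambda_{k+s}(S)$ span a space of dimension $\dim L+1$. This space contains a unit vector $y\perp L$, and $y^\top Sy\le\lambda_{k+j}(S)<\mu_j$. Every unit vector in $W\ominus L$ has Rayleigh quotient at least $\mu_j$, so $y\notin W$. Let $W^+:=W+\operatorname{span}(y)$, and let $\nu_0\ge\nu_1\ge\dots\ge\nu_s$ be the eigenvalues of $S|_{W^+}$.

**Removing a direction.** Let $W'\subset W^+$ be spanned by eigenvectors for $\nu_1,\dots,\nu_s$, and let $V':=W'^\perp$. Both $W$ and $W'$ are hyperplanes of $W^+$, so $\operatorname{rk}(V,V')\le1$.

By (F1), $\nu_i\le\mu_i$ for all $i\ge1$. Applying (F1) and (F2) to $L+\operatorname{span}(y)\subseteq W^+$ gives
$$\nu_j\cdots\nu_s\le\det(S|_{L+\operatorname{span}(y)})\le\lambda_{k+j}(S)\,\mu_{j+1}\cdots\mu_s.$$
Hence $\det(S|_{W'})\le\det(S|_W)\,\lambda_{k+j}(S)/\mu_j<\det(S|_W)/\rho$. ∎

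### 8.2 Proof of Lemma 4.2: Repair Lemma

It suffices to treat $S'=S+aa^\top$. Indeed, if $S'\preceq S$, we apply that case to $(S^{-1},V^\perp,S'^{-1})$ with $d-k$ in place of $k$. We then invert the resulting matrix and take the complement of the resulting subspace. This preserves being leading, as well as all three quantities in the lemma. By scaling, we also assume that $\lambda_k(S)=1$.

For an integer $m\ge1$, put $r:=2m(m+1)+3$ and $g:=4\cdot2^{-m}$. We fix the least $m$ with $23r2^{-m/2}\le\eta$, so that $m=O(\log\frac1\eta)$.

#### A rational step function

Following Newman's construction, write $t:=\frac{x-1}{x+1}$ and define
$$h(x):=\prod_{j=0}^m\frac{2^{-j}-t}{2^{-j}+t},\qquad f(x):=\frac{h(x)^{2m}}{1+h(x)^{2m}}.$$
Note that $h(1/x)=1/h(x)$. Let $Z$ consist of $0$ and the poles of $f$.

**Claim 8.1.**

*(a) $|h(x)|\le1/x$ for $x\ge1$, and $|h(x)|\le1/3$ for $x\ge1+g$.*

*(b) The set $Z$ is closed under conjugation, has at most $r-2$ elements, and has no real element other than $0$. The function $f(x)/x$ is a linear combination of the functions $1/(x-z)$, $z\in Z$.*

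*(c) $\int_0^\infty|\mathbf 1_{x<1}-f(x)|\,\frac{dx}x\le10\cdot2^{-m}$.*

*Proof.* (a) For $x\ge1$, every factor has modulus at most $1$, and the factor with $j=0$ equals $1/x$. For $x\ge1+g$ we have $2^{-m}\le t<1$. Then $2^{-j}\le t\le2^{1-j}$ for some $j\le m$, and that factor has modulus at most $1/3$.

(b) The function $f$ is a real rational function of degree at most $2m(m+1)$, with values in $[0,1]$ on the real line. So it has no real poles, and $f(x)/x$ vanishes at infinity. It remains to check that the poles of $f$ are simple.

At a pole we have $h^{2m}=-1$, so $|h|=1$. All factors of $h$ have modulus below $1$ when $\operatorname{Re}t>0$, and above $1$ when $\operatorname{Re}t<0$. Hence $t$ is imaginary. There the logarithmic derivative of $h$ in $t$ is $-\sum_j2^{1-j}/(4^{-j}-t^2)\ne0$, as required.

(c) Since $f(1/x)=1-f(x)$, the integral equals $2\int_1^\infty f(x)\frac{dx}x$. By (a), this is at most $2g+2\cdot3^{1-2m}\int_1^\infty x^{-2}dx\le10\cdot2^{-m}$. ∎

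#### The contaminated subspace

Write $S=S_1\oplus S_2$ and $a=a_1+a_2$ with respect to $V\oplus V^\perp$. Thus $S_1\succeq I$ and $S_2\preceq I$. Let $u\in V$ be a unit eigenvector with eigenvalue $1$.

Let $K_1\subseteq V$ be spanned by $u$, $a_1$, and the real and imaginary parts of $(S_1-zI)^{-1}a_1$ for $z\in Z$. Let $K_2\subseteq V^\perp$ be spanned by $a_2$ and the real and imaginary parts of $(S_2-zI)^{-1}a_2$ for $z\in Z$. Conjugate values of $z$ contribute the same span, so $k_i:=\dim K_i\le r$.

We call $K:=K_1\oplus K_2$ *contaminated*, and we call $V_0:=V\ominus K_1$ and $W_0:=V^\perp\ominus K_2$ *clean*. Note that $a\in K$. On $K$, define
$$G_1:=S_1|_{K_1},\qquad G_2:=(S_2^{-1}|_{K_2})^{-1},\qquad G:=G_1\oplus G_2,$$
$$G':=G+aa^\top,\qquad\widehat G:=\big((1+g)G_1\oplus G_2\big)+aa^\top.$$
We have $G_1\succeq I$, $G_1u=u$ and $G_2\preceq I$. Hence $\lambda_{k_1}(G)=1$.

Let $L\subseteq K$ be spanned by eigenvectors for the $k_2$ smallest eigenvalues of $\widehat G$. The new subspace is
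$$V':=V_0\oplus(K\ominus L),\qquad\text{so that}\qquad V'^\perp=W_0\oplus L.$$
It has dimension $k$, and $\operatorname{rk}(V,V')\le k_1\le r$. We measure how far it is from optimal by
$$\Phi:=\ln\det(S'|_{V'^\perp})-\sum_{i>k}\ln\lambda_i(S')\ge0.$$

**Claim 8.2.** $\Phi\le6r2^{-m}$.

**Claim 8.3.** *If $\Phi\le\frac14$, then $V'$ is leading for some $S''\succ0$ with $\delta(S',S'')\le3\sqrt{2r\Phi}+2\Phi$.*

**Claim 8.4.** $\|P_V-P_{V'}\|_*\le3m+5$.

These claims imply the lemma. By Claim 8.2 and the choice of $m$, we have $\Phi\le\frac14$. Claim 8.3 then gives $\delta(S',S'')\le23r2^{-m/2}\le\eta$. The recourse bounds are $r=O(\log^2\frac1\eta)$ and $3m+5=O(\log\frac1\eta)$.

#### Proof of Claim 8.2

By (F2), $\min_{w\in W_0}(x+w)^\top S(x+w)=x^\top Gx$ for all $x\in K$. Since $a\perp W_0$, the same identity holds with $S'$ and $G'$. Applying (F2) in $W_0\oplus L$ and in $W_0\oplus K_2$, we get
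$$\det(S'|_{V'^\perp})=\det(S|_{W_0})\det(G'|_L),\qquad\prod_{i>k}\lambda_i(S)=\det(S|_{W_0})\prod_{i>k_1}\lambda_i(G).$$
Moreover $G'\preceq\widehat G\preceq(1+g)G'$, and so
$$\det(G'|_L)\le\prod_{i>k_1}\lambda_i(\widehat G)\le(1+g)^r\prod_{i>k_1}\lambda_i(G').$$
Together, these give
$$\Phi\le rg+\sum_{i>k_1}\ln\frac{\lambda_i(G')}{\lambda_i(G)}-\sum_{i>k}\ln\frac{\lambda_i(S')}{\lambda_i(S)}.\tag{4}$$

We compare the two sums using spectral shift functions [Kre53]. Let $\xi_S$ be the indicator of $\bigcup_i[\lambda_i(S),\lambda_i(S'))$. By (F1) these intervals are disjoint. Those with $i>k$ lie in $(0,1)$, and the others lie in $[1,\infty)$.

Define $\xi_G$ in the same way from $G$ and $G'$. Since $\lambda_{k_1}(G)=1$, it has the same properties with $k_1$ in place of $k$. Let $\xi:=\xi_G-\xi_S$, so that $|\xi|\le1$. Then (4) reads
$$\Phi\le rg+\int_0^1\xi(x)\,\frac{dx}x.\tag{5}$$

Fix $z\in Z$, and let $v:=(S-zI)^{-1}a=v_1+v_2$. For $i=1,2$, both $v_i$ and $S_iv_i=a_i+zv_i$ lie in the complexification of $K_i$. Hence $G_1v_1=S_1v_1$, and $G_2^{-1}S_2v_2=P_{K_2}v_2=v_2$. So $Gv=Sv$, which means that $(G-zI)^{-1}a=(S-zI)^{-1}a$.

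By the matrix determinant lemma,
$$\exp\int\frac{\xi_S(x)}{x-z}\,dx=\frac{\det(S'-zI)}{\det(S-zI)}=1+a^\top(S-zI)^{-1}a.$$
The corresponding expression for $G$ has the same value. Therefore $\int\frac{\xi(x)}{x-z}dx\in2\pi\mathrm i\mathbb Z$. For $z=0$ this integral is real. Otherwise its imaginary part has modulus at most $\int_{\mathbb R}\frac{|\operatorname{Im}z|}{|x-z|^2}dx=\pi$. In both cases the integral is zero.

By Claim 8.1(b), it follows that $\int\xi(x)f(x)\frac{dx}x=0$. Now (5) and Claim 8.1(c) yield
$$\Phi\le rg+\int_0^\infty\xi(x)\big(\mathbf 1_{x<1}-f(x)\big)\frac{dx}x\le(4r+10)2^{-m}\le6r2^{-m}.\qquad∎$$

#### Proof of Claim 8.3

Let $X:=S'|_{V'}$, $Y:=S'|_{V'^\perp}$ and $D:=X\oplus Y$.

The off-diagonal block $P_{V'^\perp}S'P_{V'}$ has rank at most $2r$. Indeed, $S'V_0=SV_0\subseteq V_0\oplus K_1$, so the block has rank at most $k_1$ on $V_0$, and $V_0$ has codimension $k_1$ in $V'$.

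Hence the eigenvalues of $D^{-1/2}S'D^{-1/2}$ other than $1$ form at most $2r$ pairs $1\pm\kappa_i$ with $0<\kappa_i<1$. By (F1) and the definition of $\Phi$,
$$\det X\le\prod_{i\le k}\lambda_i(S'),\qquad\det Y=e^\Phi\prod_{i>k}\lambda_i(S').$$
So $\prod_i(1-\kappa_i^2)=\det S'/\det D\ge e^{-\Phi}$, which implies $\sum_i\kappa_i^2\le\Phi\le\frac14$. Thus
$$\delta(S',D)=\sum_i\ln\frac{1+\kappa_i}{1-\kappa_i}\le3\sum_i\kappa_i\le3\sqrt{2r\Phi}.$$

Obtain $S''$ from $D$ by keeping the eigenvectors of $X$ and $Y$, raising each $\lambda_i(X)$ to $\lambda_i(S')$, and lowering each $\lambda_j(Y)$ to $\lambda_{k+j}(S')$. The directions of these changes follow from (F1). Then $V'$ is leading for $S''$.

The lowering contributes exactly $\Phi$ to $\delta(D,S'')$. The raising contributes at most as much, because $\det S''=\det S'\le\det D$. The triangle inequality completes the proof. ∎

#### Proof of Claim 8.4

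By (F3), $\|P_V-P_{V'}\|_*=2\|P_{K_1}P_L\|_*$.

Let $u_i$ be an orthonormal eigenbasis of $(1+g)G_1$, with eigenvalues $x_i\ge1+g$. Let $v_j$ be an orthonormal basis of $L$ consisting of eigenvectors of $\widehat G$, with eigenvalues $y_j>0$. By (F1), all the $y_j$ except possibly the largest are at most $1$. Discard the eigenvector for the largest one, and let $N_{ij}:=\langle u_i,v_j\rangle$ for the remaining $j$. Then $\|N\|\le1$ and $\|P_{K_1}P_L\|_*\le1+\|N\|_*$.

Evaluating $u_i^\top\widehat Gv_j$ in two ways gives
$$N_{ij}=\frac{\langle a,u_i\rangle\langle a,v_j\rangle}{y_j-x_i}.$$
We now use the argument of [BT17]. Fix an integer $p\ge1$, and write $h^p=b/c$ in lowest terms, with polynomials of degree at most $p(m+1)$. By Claim 8.1(a) and $h(1/x)=1/h(x)$, we have $|b(x_i)/c(x_i)|\le3^{-p}$ and $|c(y_j)/b(y_j)|\le1$. Furthermore,
$$N_{ij}-\frac{b(x_i)}{c(x_i)}N_{ij}\frac{c(y_j)}{b(y_j)}=\frac{\langle a,u_i\rangle}{c(x_i)}\cdot\frac{c(x_i)b(y_j)-b(x_i)c(y_j)}{y_j-x_i}\cdot\frac{\langle a,v_j\rangle}{b(y_j)}.$$
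The middle factor on the right is a polynomial in $(x_i,y_j)$ of degree less than $p(m+1)$ in $x_i$. So the right side is a matrix of rank at most $p(m+1)$. The matrix subtracted on the left has norm at most $3^{-p}$.

Hence $\sigma_{p(m+1)+1}(N)\le3^{-p}$ for all $p\ge0$. Summing gives $\|N\|_*\le\frac32(m+1)$, and the claim follows. ∎

## 9 Missing Proofs from Section 3

**Proof of Lemma 3.2.** The numbers $e^{\theta_i(X,Y)}$ are the min–max values of the quotient $x^\top Xx/x^\top Yx$. Also, $\sum_i\theta_i(X,Y)=\ln\det X-\ln\det Y$.

(a) A common congruence preserves $\theta$, so we may assume that $Y$ and $Y'$ are diagonal. Let $\bar Y$ be their entrywise maximum. Then $\theta_i(X,\bar Y)\le\theta_i(X,Y)$ for all $i$, and hence
$$\|\theta(X,Y)-\theta(X,\bar Y)\|_1=\ln\det\bar Y-\ln\det Y.$$
The same holds for $Y'$, and the two right sides add up to $\delta(Y,Y')$.

(b) Adding $\langle a,x\rangle^2$ to the numerator and denominator moves the quotient towards $1$ without crossing it. By the min–max principle, the new $\theta_i$ lies between $0$ and the old one.

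(c) The matrix $X^{-1/2}YX^{-1/2}$ has eigenvalues $e^{-\theta_j}$. Replace one copy of $e^{-\theta_i}$ by $1$, keeping the eigenvectors, and multiply by $X^{1/2}$ on both sides. ∎
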